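\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Quantum planes and complete intersections]
{Quantum planes in Ext-algebras and\\ the Kac--Watanabe--Gordeev theorem}
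\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite linear group whose ring of invariants is a complete intersection
is generated by bireflections. Kirkman, Kuzmanovich and Zhang asked whether
this remains true for actions on Artin-Schelter regular algebras. We show
that, for their complete intersections of GK type, the answer is negative
in every dimension at least five. One counterexample is the even part of
the enveloping algebra of a maximal nilpotent subalgebra of $G_2$. The proof
uses the homological determinant to attach a quantum plane to the invariant
part of an Ext-algebra. We also prove that the answer is positive for
central hypersurfaces, on every noetherian Cohen-Macaulay Artin-Schelter
regular algebra.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

Throughout, $k$ is an algebraically closed field of characteristic zero.
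Three classical theorems relate a finite group $G\subseteq GL_n(k)$ to the
homological properties of $k[x_1,\dots,x_n]^G$. The Shephard--Todd--Chevalley
theorem describes when this ring is regular, and Watanabe's theorem describes
when it is Gorenstein. The third is due to Kac and Watanabe \cite{KW} and to
Gordeev \cite{Gordeev}: if the ring is a complete intersection, then $G$ is
generated by \emph{bireflections}, that is, by elements fixing a subspace of
codimension at most two.

The goal of this paper is to decide whether the third theorem survives when
the polynomial ring is replaced by an Artin-Schelter (AS) regular algebra.
We work in the following setting.

\begin{hypothesis}
\label{hyp0.1}
Let $A$ be a noetherian AS regular algebra \textup{[Definition~\ref{def1.1}]}
of Gelfand-Kirillov dimension $n$, and let $G$ be a finite group of graded
automorphisms of $A$.
\end{hypothesis}

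Kirkman, Kuzmanovich and Zhang supplied noncommutative versions of both
notions in the classical statement \cite{KKZci, KKZdu}. For $g\in G$, put
$\Tr_A(g,t)=\sum_i \mathrm{tr}(g|_{A_i})t^i$. The \emph{reflection number} of
$g$ is $n$ minus the order of the pole of this rational function at $t=1$.
For a polynomial ring it is the codimension of the fixed space. An element of
reflection number at most two is a \emph{quasi-bireflection}.

A commutative connected graded noetherian algebra $B$ is a complete
intersection exactly when $\Ext_B(k,k)$ has polynomial growth
\cite{Gulliksen}. This motivates the first of the following definitions.
For a noetherian connected graded algebra $B$, set
$$\gamma(B)=\limsup_{m\to\infty}\
\log_m\Big(\sum_{i\le m}\dim_k\Ext^i_B(k,k)\Big).$$
Following \cite{KKZci}, we say that $B$ is a complete intersection
\begin{itemize}
\item of \emph{GK type} if $\gamma(B)<\infty$;
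\item of \emph{noetherian type} if $\Ext_B(k,k)$ is a noetherian algebra;
\item of \emph{classical type} if $B\cong C/(\Omega_1,\dots,\Omega_c)$, where
$C$ is noetherian AS regular and each $\Omega_i$ is homogeneous of positive
degree, and is normal and regular modulo its predecessors.
\end{itemize}
If each $\Omega_i$ is central modulo its predecessors, we call $B$ a
\emph{central complete intersection}, and a \emph{central hypersurface} when
$c=1$.

The question below comes from \cite{KKZci, KKZdu}; see also the survey
\cite{Kirkman}.

\begin{question}
\label{que0.2}
Assume Hypothesis~\ref{hyp0.1}. If $A^G$ is a complete intersection, must $G$
be generated by quasi-bireflections?
\end{question}

For complete intersections of GK type, a positive answer is proved in
\cite{KKZdu} when $A$ is a noetherian graded down-up algebra. Related
evidence, from Veronese subrings and from permutation actions on
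$(-1)$-skew polynomial rings, appears in \cite{KKZci, KKZperm}. To our
knowledge, neither a counterexample nor a result covering general $A$ has
appeared. Our main theorem settles the question for GK type.

\begin{theorem}[Section~\ref{sec3}]
\label{thm0.3}
For every $n\ge5$ there is a noetherian AS regular domain $A$ of dimension $n$,
which is Auslander regular, Cohen-Macaulay and generated in degree one, and a
group $G$ of order two acting on $A$, with the following properties.
\begin{enumerate}
\item[(a)] The action has trivial homological determinant.
\item[(b)] $A^G$ is a complete intersection of GK type, with $\gamma(A^G)=2$.
\item[(c)] The generator of $G$ has reflection number four. In particular,
the identity is the only quasi-bireflection in $G$.
\end{enumerate}
\end{theorem}

The two basic examples are listed in Table 1. In both, $G$ is generated by
$a\mapsto(-1)^{\deg a}a$, so $A^G$ is the second Veronese subring. The first
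algebra is
$$\mathsf{A}_6=k\langle u,v\rangle/\big((\ad u)^4v,\ (\ad v)^2u\big),$$
the enveloping algebra of a maximal nilpotent subalgebra of $G_2$. The second,
$\mathsf{A}_5$, is the extremal algebra of Fl{\o}ystad and Vatne \cite{FV}.

\[
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
h & 0&1&2&3&4&5&6\\
\hline\hline
\mathsf{A}_6 & \mathbf{0}&1,1&3,5&\mathbf{8},\mathbf{8}&11,13&15,15&\mathbf{16}\\
\hline
\mathsf{A}_5 & \mathbf{0}&1,1&3,\mathbf{4},7&5,\mathbf{8},9&11,11&\mathbf{12}&\\
\hline
\end{array}
\]
\begin{center}
Table 1: Degrees of a basis of $\Tor^A_h(k,k)$, with even degrees in bold
\end{center}
\medskip

One step of the method parallels the classification of quantum binary polyhedral
groups by Chan, Kirkman, Walton and Zhang \cite{CKWZ}. They read the
homological determinant from the last term of the minimal resolution of $k$.
When it is trivial, a two-dimensional module becomes self-dual, and the
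resulting invariant tensor is the relation of a quantum plane
\cite[Theorem~2.1, Corollary~3.3 and Proposition~4.2]{CKWZ}.

We use a similar self-duality inside $\Ext_A(k,k)^G$. Each row of Table 1 has only four
bold entries. Triviality of the homological determinant makes the middle two
into a self-dual space, and this produces an AS regular algebra $Q$ of dimension
two. We then show that $Q$ bounds the minimal resolution of $k$ over $A^G$
[Theorem~\ref{thm2.5}]. The same bound shows that the first example is far
from any commutative complete intersection.

\begin{theorem}[Section~\ref{sec3}]
\label{thm0.4}
Let $B$ be the second Veronese subring of $\mathsf{A}_6$. Then $\Ext_B(k,k)$ is
infinite dimensional, but any product of five of its elements of positive
degree is zero. Hence the fixed ring $B$ is a complete intersection of GK type
that is not of noetherian type.
\end{theorem}

Finally, we show that a Kac--Watanabe--Gordeev theorem does hold when the
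equations of $A^G$ are central.

\begin{theorem}[Section~\ref{sec4}]
\label{thm0.5}
Assume Hypothesis~\ref{hyp0.1} with $A$ Cohen-Macaulay.
\begin{enumerate}
\item[(a)] If $A^G$ is a central hypersurface, then $G$ is generated by
quasi-bireflections.
\item[(b)] If $A^G$ is a central complete intersection, then $G$ is generated
by elements of reflection number at most three.
\end{enumerate}
\end{theorem}

In particular, the fixed rings of Theorem~\ref{thm0.3} are not central complete
intersections. We do not settle Question~\ref{que0.2} for noetherian type, or for
classical type beyond Theorem~\ref{thm0.5}.

Section~\ref{sec1} collects background material. In Section~\ref{sec2} we
construct the quantum plane $Q$ and bound the resolution of $k$ over the fixed
ring. Section~\ref{sec3} contains the proofs of Theorems~\ref{thm0.3}
and~\ref{thm0.4}, and Section~\ref{sec4} the proof of Theorem~\ref{thm0.5}.
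Some remaining problems are stated in Section~\ref{sec5}.

\section{Background material}
\label{sec1}

Modules are graded left modules unless we say otherwise. The Hilbert series of
a graded space $X$ is $H_X(t)$, and $X(a)_i=X_{a+i}$. The groups $\Hom$ and
$\Ext$ include maps of all degrees.

\subsection{Artin-Schelter regularity and the homological determinant}

\begin{definition}
\label{def1.1}
A connected graded algebra $A$ is \emph{AS regular} of dimension $d$ and index
$\ell$ if it has global dimension $d$ and finite GK dimension, and
$\Ext^i_A(k,A)$ is $k(\ell)$ for $i=d$ and zero otherwise. A noetherian such
algebra is \emph{Cohen-Macaulay} if
$$\min\{i\mid \Ext^i_A(X,A)\ne0\}+\GKdim X=\GKdim A$$
for every nonzero finitely generated module $X$.
\end{definition}

Let $A$ be noetherian AS regular. Write $K=A\otimes V$ for the minimal free
resolution of $k$, where
$$V=\bigoplus V_{h,w},\qquad V_{h,w}=\Tor^A_h(k,k)_w .$$
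Let $E=\bigoplus E^{h,w}$ be the Ext-algebra of $A$, with $E^{h,w}=V_{h,w}^*$.
We use the following known facts.

\begin{lemma}
\label{lem1.2}
Retain the notation above.
\begin{enumerate}
\item[(a)] \cite[Corollary~D]{LPWZ} The algebra $E$ is Frobenius. More
precisely, $E^d=E^{d,\ell}$ is one-dimensional, and multiplication
$E^{h,w}\times E^{d-h,\ell-w}\to E^{d,\ell}$ is a perfect pairing. Hence
$V_{h,w}=0$ unless $0\le w\le \ell$.
\item[(b)] \cite[Lemma~5.10]{KKZgor} A finite group of graded automorphisms has
trivial homological determinant if and only if it acts trivially on
$E^{d,\ell}$.
\item[(c)] \cite{SZ} The GK dimension of a nonzero finitely generated module $X$
is the order of the pole of $H_X(t)$ at $t=1$.
\end{enumerate}
\end{lemma}

\subsection{Traces and fixed rings}

Assume Hypothesis~\ref{hyp0.1}. A finitely generated module $X$ over the skew
group algebra $A\#G$ has a finite resolution by modules $A\otimes W_i$, where
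the $W_i$ are finite dimensional graded $G$-modules. Therefore
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\Tr_X(g,t)=\Tr_A(g,t)\sum_i(-1)^i\Tr_{W_i}(g,t),
\end{equation}
and the sum on the right is a Laurent polynomial. Taking $X=k$ shows that
$\Tr_A(g,t)$ is the reciprocal of a polynomial \cite{JingZhang}. All the
coefficients lie in a cyclotomic field, which we embed in $\mathbb{C}$.

The ring $A^G$ is noetherian, and $A$ is a finitely generated $A^G$-module on
both sides \cite[Section~4.4]{Montgomery}.

\begin{lemma}
\label{lem1.3}
Assume Hypothesis~\ref{hyp0.1}, and suppose that $B=A^G$ is a central complete
intersection. Let $L$ be a nonzero direct summand of the $B$-module $A$.
\begin{enumerate}
\item[(a)] If $\pd_BL<\infty$, then $L$ is free.
\item[(b)] If $B=C/(\Omega)$ is a central hypersurface, then $\pd_CL=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local cohomology of $A$ is concentrated in degree $d$. It is the same
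whether it is computed over $A$, over $B$, or over $C$ \cite[Section~8]{AZ}.
So $L$ and $B$ both have depth $d$, over $B$ and over $C$.

The algebras $B$ and $C$ are noetherian and AS Gorenstein. Hence the
Auslander-Buchsbaum formula holds over them: the projective dimension of a
finitely generated module, when finite, is the depth of the ring minus the depth
of the module \cite{Jorgensen}. This gives (a), and it gives $\pd_CL=\pd_CB=1$
in (b).
\end{proof}

\section{A quantum plane from trivial homological determinant}
\label{sec2}

In this section $A$ is noetherian AS regular of dimension $d$ and index $\ell$,
and $G$ is generated by $a\mapsto(-1)^{\deg a}a$. The superscripts $\ev$ and
$\od$ always refer to the parity of the internal degree. Put
$$B=A^G=A^{\ev},\qquad M=A^{\od},$$
with the gradings inherited from $A$. By Lemma~\ref{lem1.2}(b), the
homological determinant is trivial if and only if $\ell$ is even.

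\begin{hypothesis}
\label{hyp2.1}
The homological determinant of the $G$-action is trivial, and $E^G=E^{\ev}$ has a
basis $1,y_1,y_2,\omega$, where $\omega\in E^{d,\ell}$ and
$y_i\in E^{h_i,w_i}$ with $w_1\le w_2$. Moreover, there is a number $s>0$ such
that $w_i=s(h_i-1)$ for $i=1,2$.
\end{hypothesis}

Let $U=ky_1\oplus ky_2$. For $y,y'\in U$, let $\beta(y,y')$ be the coefficient
of $\omega$ in $yy'$. The next lemma is the counterpart of
\cite[Corollary~3.3]{CKWZ}.

\begin{lemma}
\label{lem2.2}
Assume Hypothesis~\ref{hyp2.1}. Then $\beta$ is nondegenerate, and
$h_1+h_2=d$ and $w_1+w_2=\ell$.
\end{lemma}

\begin{proof}
Since $\ell$ is even, $E^{\ev}$ and $E^{\od}$ are orthogonal under the pairing
of Lemma~\ref{lem1.2}(a). For degree reasons, $U$ is orthogonal to $1$ and
$\omega$. So the pairing is nondegenerate on $U$.

If $\beta(y_1,y_2)\ne0$, then the bidegrees of $y_1$ and $y_2$ add up to
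$(d,\ell)$. Otherwise $\beta(y_1,y_1)$ and $\beta(y_2,y_2)$ are nonzero, and both
bidegrees equal $(d/2,\ell/2)$.
\end{proof}

Call $h-w/s$ the \emph{level} of the bidegree $(h,w)$. The elements
$1,y_1,y_2,\omega$ have levels $0,1,1,2$, respectively. Since $E^{h,0}=0$ for
$h>0$, we have $w_i>0$, and hence $h_i\ge2$.

Let $\cE=\End_A(K)=\bigoplus\cE^{h,w}$, where $\cE^{h,w}$ consists of the
$A$-linear maps lowering homological degree by $h$ and internal degree by $w$.
This is a differential graded algebra, with differential $\partial$ and
cohomology $E$. By Lemma~\ref{lem1.2}(a),
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\cE^{h,w}=0\quad\text{for all } w>\ell .
\end{equation}
Each $\phi\in\cE$ induces a map $\bar\phi$ on $V=k\otimes_AK$. If $\phi$ is a
cocycle, then its class in $E=V^*$ is the composite of $\bar\phi$ with the
projection onto $V_{0,0}=k$. Choose cocycles $\tilde y_i\in\cE^{h_i,w_i}$
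representing the $y_i$.

Let $T=k\langle\xi_1,\xi_2\rangle$, where $\xi_i$ has internal degree $w_i$ and
homological degree $h_i-1$. The component $T_m$ of internal degree $m$ lies in
homological degree $m/s$, and it is zero unless $m$ is even. Write $T_+$ for the
augmentation ideal. We give $\cE\otimes T$ the Koszul sign rule and the
differential $\partial\otimes1$.

The following construction is an instance of a twisting cochain; see
\cite{Keller}. The algebra $Q$ plays the role of the derived quotient of $A\#G$
by an idempotent, as in \cite{KY}, but we shall not need that interpretation.

\begin{proposition}
\label{pro2.3}
Assume Hypothesis~\ref{hyp2.1}. There are an element $r\in T_\ell\cap T_+^2$ and,
for $Q=T/(r)$, an element
$$\theta=\sum_{0<m\le\ell}\theta_m,\qquad
\theta_m\in\cE^{m/s+1,\,m}\otimes Q_m,$$
with the following properties.
\begin{enumerate}
\item[(a)] $\partial\theta+\theta^2=0$.
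\item[(b)] $\theta\equiv\tilde y_1\otimes\xi_1+\tilde y_2\otimes\xi_2$ modulo
$\cE\otimes Q_+^2$.
\item[(c)] $Q$ is a domain, and
$H_Q(t)=(1-t^{w_1})^{-1}(1-t^{w_2})^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first work in $\cE\otimes T$, by induction on $m$. In degree $m$, equation (a)
reads
$$\partial\theta_m=-o_m,\qquad\text{where}\quad
o_m=\sum_{a+b=m}\theta_a\theta_b\in\cE^{m/s+2,\,m}\otimes (T_+^2)_m .$$
Suppose that the equation holds in degrees less than $m$. Since $\theta$ has odd
homological degree,
$$\partial o_m=\sum_{a+b=m}\big((\partial\theta_a)\theta_b-\theta_a(\partial\theta_b)\big)
=-\sum_{a+b+c=m}\theta_a\theta_b\theta_c+\sum_{a+b+c=m}\theta_a\theta_b\theta_c=0 .$$
The class of $o_m$ lies in $E^{m/s+2,\,m}\otimes T_m$. This space is zero unless
$m=\ell$, because $k\omega$ is the only part of $E^{\ev}$ of level two.

Thus for $m<\ell$ we can find
$\theta'_m\in\cE^{m/s+1,\,m}\otimes(T_+^2)_m$ with $\partial\theta'_m=-o_m$. We put
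$$\theta_m=\theta'_m+\sum_{i:\,w_i=m}\tilde y_i\otimes\xi_i .$$
For $m=\ell$, the class of $o_\ell$ is $\omega\otimes r$ for some
$r\in T_\ell\cap T_+^2$. Pass to $Q=T/(r)$. There $o_\ell$ becomes a coboundary,
so we can choose $\theta_\ell$. In degrees $m>\ell$ there is nothing to check, by
\eqref{E2.2.1}. This proves (a) and (b).

The words of length two in $o_\ell$ come only from the terms
$\tilde y_i\otimes\xi_i$. So the quadratic part of $r$ is
$$\sum_{i,j}(-1)^{(h_i-1)h_j}\beta(y_i,y_j)\,\xi_i\xi_j .$$

Suppose that $w_1=w_2$. Then $r$ is quadratic, the signs above all agree, and $r$ is
a nondegenerate tensor by Lemma~\ref{lem2.2}. After a linear change of variables,
$Q$ is one of the quantum planes $k_q[\xi_1,\xi_2]$ or $k_J[\xi_1,\xi_2]$ of
\cite[Example~1.2]{CKWZ}.

Suppose that $w_1<w_2$. Since $\ell=w_1+w_2$, we have
$r=a\xi_1\xi_2+b\xi_2\xi_1+c\xi_1^p$, where the last term is absent unless
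$w_1$ divides $\ell$. Lemma~\ref{lem2.2} gives $ab\ne0$.

In both cases $Q$ is an Ore extension of a polynomial ring in one variable, and (c)
follows.
\end{proof}

The algebra $\cE\otimes Q$ acts on $K\otimes Q$, with $Q$ acting by left
multiplication and with the Koszul sign rule. The element $\theta$ lowers
homological degree by one and preserves internal degree. By
Proposition~\ref{pro2.3}(a),
$$F=(K\otimes Q,\ d_K\otimes1+\theta)$$
is a complex of graded free $A$-modules. It is zero in negative homological
degrees. It is finitely generated in each homological degree, because
$h_1,h_2\ge2$.

Since $K$ is minimal, $k\otimes_AF=(V\otimes Q,\bar\theta)$. This is the direct
sum of the subcomplexes $V^{\ev}\otimes Q$ and $V^{\od}\otimes Q$.

\begin{lemma}
\label{lem2.4}
Retain the notation above.
\begin{enumerate}
\item[(a)] The complex $F^{\od}$ is exact.
\item[(b)] The homology of $V^{\ev}\otimes Q$ is $k$, in bidegree $(0,0)$.
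\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subcomplexes $K\otimes Q_{\ge m}$ filter $F$, and the filtration is
finite in each internal degree. The successive quotients are the complexes
$(K\otimes Q_m,d_K\otimes1)$. Their homology is $Q_m$, which lies in even internal
degree.

(b) Let $v_0,v_1,v_2,v_3$ be the basis of $V^{\ev}$ dual to $1,y_1,y_2,\omega$.
The map $\bar\theta$ is right $Q$-linear, and it lowers the level of the factor
$V$ by exactly one. So our complex has the form
$$0\to v_3Q\to v_1Q\oplus v_2Q\to v_0Q\to0 .$$
By Proposition~\ref{pro2.3}(b), $\bar\theta(v_i)\equiv\pm v_0\xi_i$ modulo
$v_0Q_+^2$ for $i=1,2$. By Nakayama's lemma, the right-hand map has image $v_0Q_+$.

Similarly, modulo $V\otimes Q_+^2$ we have
$$\bar\theta(v_3)\equiv\sum_j\pm\,\overline{\tilde y_j}(v_3)\otimes\xi_j .$$
The coefficient of $v_0$ in $\overline{\tilde y_i}\,\overline{\tilde y_j}(v_3)$ is
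$\beta(y_i,y_j)$, which is nonzero for some $i,j$. Also, $\xi_1$ and $\xi_2$ are
linearly independent modulo $Q_+^2$. Hence $\bar\theta(v_3)\ne0$. As $Q$ is a
domain, the left-hand map is injective.

Finally, $(1-t^{w_1}-t^{w_2}+t^\ell)H_Q(t)=1$ by Lemma~\ref{lem2.2} and
Proposition~\ref{pro2.3}(c). Counting dimensions in each internal degree gives
exactness in the middle.
\end{proof}

Define the Poincar\'e series
$$P^{\ev}(x,t)=\sum_{h,\ w\text{ even}}\dim V_{h,w}\,x^ht^w,\qquad
P^{\od}(x,t)=\sum_{h,\ w\text{ odd}}\dim V_{h,w}\,x^ht^w,$$
and $P_B(x,t)=\sum_{i,j}\dim\Tor^B_i(k,k)_j\,x^it^j$. We can now prove the main
result of this section.

\begin{theorem}
\label{thm2.5}
Assume Hypothesis~\ref{hyp2.1}. Then, coefficient by coefficient,
$$P_B(x,t)\ \le\ P^{\ev}(x,t)+
\frac{x^{-1}P^{\od}(x,t)^2}{(1-x^{h_1-1}t^{w_1})(1-x^{h_2-1}t^{w_2})}.$$
In particular, $\dim\Ext^i_B(k,k)=O(i)$ and $\gamma(B)\le2$.
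\end{theorem}

\begin{proof}
A bounded below complex of finitely generated graded free $A$-modules is the direct
sum of a minimal complex and a contractible one. Let $F'$ be the minimal summand of
$F$. Then $F'_i\cong A\otimes H_i(V\otimes Q)$. By Lemma~\ref{lem2.4}(b),
$$F'_0=A,\qquad F'_i\cong A\otimes W_i\quad(i\ge1),\qquad\text{where }
W_i=H_i(V^{\od}\otimes Q).$$
The spaces $W_i$ lie in odd internal degrees, so
$(A\otimes W_i)^{\od}=B\otimes W_i$. By Lemma~\ref{lem2.4}(a), the odd part of $F'$
is therefore an exact sequence of $B$-modules
$$\cdots\to B\otimes W_2\to B\otimes W_1\to M\to0 .$$
This is a free resolution of $M$. Hence $\Tor^B_q(k,M)$ is a graded subquotient of
the part of $V^{\od}\otimes Q$ in homological degree $q+1$.

Next, $K^{\ev}$ is a finite resolution of $k$ by the $B$-modules
$$K_h^{\ev}=(B\otimes V_h^{\ev})\oplus(M\otimes V_h^{\od}).$$
The spectral sequence $\Tor^B_q(k,K_h^{\ev})\Rightarrow\Tor^B_{h+q}(k,k)$ gives
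$$P_B(x,t)\le P^{\ev}(x,t)+P^{\od}(x,t)\sum_{q,j}\dim\Tor^B_q(k,M)_j\,x^qt^j .$$
Combining the two bounds with Proposition~\ref{pro2.3}(c) yields the inequality.
Setting $t=1$ gives the last assertion.
\end{proof}

\section{Proof of Theorems \ref{thm0.3} and \ref{thm0.4}: the counterexamples}
\label{sec3}

We begin by justifying Table 1.

\begin{example}
\label{ex3.1}
Let $\mathfrak{n}$ be the span of the positive root spaces of the simple Lie
algebra of type $G_2$, graded by height. By Serre's presentation,
$U(\mathfrak{n})=\mathsf{A}_6$. As the enveloping algebra of a six-dimensional
positively graded Lie algebra, it is a noetherian, Auslander regular,
Cohen-Macaulay, AS regular domain of dimension six.

Kostant's theorem \cite{Kostant} states that
$\Tor_h^{U(\mathfrak{n})}(k,k)=H_h(\mathfrak{n},k)$ has a basis indexed by the
elements of length $h$ in the Weyl group. The weight of a basis element is the sum
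of the roots in the corresponding inversion set.

In rank two, the inversion sets are the initial and final segments of the positive
roots in angular order. With $\alpha_1$ short, this order is
$$\alpha_1,\quad3\alpha_1+\alpha_2,\quad2\alpha_1+\alpha_2,\quad
3\alpha_1+2\alpha_2,\quad\alpha_1+\alpha_2,\quad\alpha_2,$$
and the heights are $1,4,3,5,2,1$. The initial segments have total heights
$1,5,8,13,15,16$. The final segments have total heights $1,3,8,11,15,16$. This is
the first row of Table 1.
\end{example}

\begin{example}
\label{ex3.2}
Fl{\o}ystad and Vatne \cite{FV} construct AS regular algebras of dimension five
with two generators of degree one and with minimal resolution
\begin{multline*}
0\to A(-12)\to A(-11)^2\to A(-5)\oplus A(-8)\oplus A(-9)\\
\to A(-3)\oplus A(-4)\oplus A(-7)\to A(-1)^2\to A\to k\to0 .
\end{multline*}
These algebras occur in the classification of Zhou and Lu, who show that they are
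noetherian, Auslander regular and Cohen-Macaulay \cite{ZL}. They are therefore
domains \cite{Levasseur}. Let $\mathsf{A}_5$ be any one of them.
\end{example}

\begin{proposition}
\label{pro3.3}
Let $A$ be $\mathsf{A}_6$ or $\mathsf{A}_5$, and let $g(a)=(-1)^{\deg a}a$. Then
$G=\langle g\rangle$ satisfies \textup{(a), (b)} and \textup{(c)} of
Theorem~\ref{thm0.3}.
\end{proposition}

\begin{proof}
(a) The index $\ell$ is $16$ or $12$, so it is even.

(c) Put $p(t)=H_A(t)^{-1}=\sum(-1)^h\dim V_{h,w}\,t^w$. From Table 1,
$$p(t)=\begin{cases}
(1-t)^2(1-t^2)(1-t^3)(1-t^4)(1-t^5)&\text{for }\mathsf{A}_6,\\
(1-t)^2(1-t^2)(1-t^3)(1-t^5)&\text{for }\mathsf{A}_5.
\end{cases}$$
Thus $\GKdim A$ is $6$ or $5$, respectively. The trace $\Tr_A(g,t)=1/p(-t)$ has a
pole at $t=1$ of order $2$ or $1$, respectively. In both cases the reflection
number of $g$ is four.

(b) Hypothesis~\ref{hyp2.1} holds with $s=4$. Indeed, the bidegrees $(h_i,w_i)$ are
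$(3,8),(3,8)$ for $\mathsf{A}_6$, and $(2,4),(3,8)$ for $\mathsf{A}_5$. By
Theorem~\ref{thm2.5}, $B=A^G$ satisfies $\gamma(B)\le2$.

For the reverse inequality, let $p^{\ev}$ be the even part of $p$. It equals
$(1-t^8)^2$ for $\mathsf{A}_6$ and $(1+t^4)^2(1-t^4)$ for $\mathsf{A}_5$. We have
$$P_B(-1,t)=\frac1{H_B(t)}=\frac{2}{p(t)^{-1}+p(-t)^{-1}}
=\frac{p(t)p(-t)}{p^{\ev}(t)} .$$
At a primitive eighth root of unity, the numerator is nonzero and the denominator
has a double zero. So if $P_B(-1,t)=\sum c_jt^j$, then $\sum_{j\le m}|c_j|$ is not
$o(m^2)$. On the other hand, $\Tor^B_i(k,k)_j=0$ for $j<i$, so
$$\sum_{j\le m}|c_j|\le\sum_{i\le m}\dim\Tor^B_i(k,k).$$
Hence $\gamma(B)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.3}]
For $n\ge5$ take $A=\mathsf{A}_5[x_1,\dots,x_{n-5}]$, where the $x_i$ are central
of degree one and are fixed by $G$. For $n\ge6$ one can equally use
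$\mathsf{A}_6[x_1,\dots,x_{n-6}]$.

Adjoining a central invariant variable preserves the ring-theoretic properties in
the statement \cite{Levasseur}, and it does not change the homological
determinant. It raises both the GK dimension and the order of the pole of the trace
by one, so the reflection number is unchanged. It tensors the Ext-algebra of the
fixed ring with a two-dimensional space, so $\gamma$ is unchanged. The theorem now
follows from Proposition~\ref{pro3.3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.4}]
The Ext-algebra is infinite dimensional because $\gamma(B)=2$. Give the monomial
$x^it^j$ the weight $4i-j$. By Table 1,
\begin{align*}
P^{\ev}&=1+2x^3t^8+x^6t^{16},\\
P^{\od}&=2xt+x^2(t^3+t^5)+x^4(t^{11}+t^{13})+2x^5t^{15}.
\end{align*}
The nonconstant monomials of $P^{\ev}$ have weight $4$ or $8$. Every monomial of
$P^{\od}$ has weight $3$ or $5$, and $x^2t^8$ has weight $0$. So every monomial of
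$x^{-1}(P^{\od})^2/(1-x^2t^8)^2$ has weight $2$, $4$ or $6$.

By Theorem~\ref{thm2.5}, every nonzero bihomogeneous class in $\Ext_B^{>0}(k,k)$ has
weight between $2$ and $8$. Weights add under multiplication. A product of five such
classes would have weight at least $10$, so it is zero.

A noetherian connected graded algebra with nilpotent augmentation ideal is finite
dimensional. Hence $\Ext_B(k,k)$ is not noetherian.
\end{proof}

\section{Proof of Theorem \ref{thm0.5}: central complete intersections}
\label{sec4}

In this section we assume Hypothesis~\ref{hyp0.1} with $A$ Cohen-Macaulay. Let $G_j$
be the subgroup generated by the elements of reflection number at most $j$. It is
normal, since traces are constant on conjugacy classes.

For a normal subgroup $N$ of $G$, put
$$\Lambda=A\#G,\qquad e=\frac1{|G|}\sum_{g\in G}g,\qquad
f=\frac1{|N|}\sum_{g\in N}g,\qquad Z=\Lambda/\Lambda e\Lambda .$$
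Then $ef=fe=e$ and $e\Lambda e\cong B:=A^G$. The $B$-module $L=e\Lambda f$ is
isomorphic to $A^N$, which is a direct summand of $A$. Also,
$f\Lambda f\cong A^N\#(G/N)$.

We say that a bounded below, locally finite graded space $Y$ has \emph{growth at
most} $\delta$ if $H_Y(t)=O((1-t)^{-\delta})$ as $t\to1^-$. For $\delta<0$ this
forces $Y=0$. For a finitely generated $A$-module it means that $\GKdim Y\le\delta$.

When $N=1$, the growth of $fZf$ measures the pertinency of Bao, He and Zhang
\cite{BHZ2}, and Lemma~\ref{lem4.2}(a) below is part of their version of Auslander's
theorem \cite{BHZ1}. See \cite{LZ} for recent work in this direction. We need
versions relative to $N$.

\begin{lemma}
\label{lem4.1}
If $N=G_j$, then $fZf$ has growth at most $n-j-1$.
\end{lemma}

\begin{proof}
Let $X=Zf$. Since $eX=0$ and $fX=fZf$, we have
$$\sum_{g\in G}\Tr_X(g,t)=0,\qquad \sum_{g\in N}\Tr_X(g,t)=|N|\,H_{fZf}(t).$$
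Hence $|N|\,H_{fZf}(t)=-\sum_{g\notin N}\Tr_X(g,t)$. Every $g\notin N$ has reflection
number at least $j+1$. By \eqref{E1.2.1}, each term of the last sum has a pole of
order at most $n-j-1$ at $t=1$.
\end{proof}

\begin{lemma}
\label{lem4.2}
Suppose that $fZf$ has growth at most $n-j-1$, where $j\ge1$. Then the following
statements hold.
\begin{enumerate}
\item[(a)] Right multiplication identifies $f\Lambda f$ with $\End_B(L)^{\rm op}$.
\item[(b)] $\Ext^i_B(L,L)=0$ for $1\le i\le j-1$.
\item[(c)] The quotient of $\End_B(L)$ by the maps that factor through free modules
is isomorphic to $fZf$ as a graded space. If $L$ is free, then $N=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the cone of the multiplication map
$\Lambda e\otimes^{\mathbf L}_BL\to\Lambda f$, viewed as a complex of
$(\Lambda,f\Lambda f)$-bimodules. Its cohomology lies in degrees $\le0$. The modules
$\Lambda e$ and $L$ are finitely generated on both sides and all the rings involved
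are noetherian. So each cohomology module $Y$ of $\Gamma$ is finitely generated on
both sides.

Since $Le=B$, the complex $\Gamma e$ is acyclic. Thus $Ye=0$, and $Y$ is a finitely
generated right $fZf$-module. It therefore has growth at most $n-j-1$. The
Cohen-Macaulay property gives $\Ext^i_A(Y,A)=0$ for $i\le j$.

Now $\Ext^i_\Lambda(Y,\Lambda f)=\Ext^i_A(Y,\Lambda f)^G$, and $\Lambda f$ is a free
$A$-module of finite rank. So $\Ext^i_\Lambda(Y,\Lambda f)=0$ for $i\le j$, and
consequently $\Ext^i_\Lambda(\Gamma,\Lambda f)=0$ for $i\le j$.

By adjunction,
$\RHom_\Lambda(\Lambda e\otimes^{\mathbf L}_BL,\Lambda f)\cong\RHom_B(L,L)$. We
obtain exact sequences
$$\Ext^i_\Lambda(\Gamma,\Lambda f)\to\Ext^i_\Lambda(\Lambda f,\Lambda f)
\to\Ext^i_B(L,L)\to\Ext^{i+1}_\Lambda(\Gamma,\Lambda f).$$
Since $\Lambda f$ is projective, (a) and (b) follow.

For (c), note that $e\in f\Lambda f$ acts on $L$ as the projection onto the summand
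$B$. So the maps that factor through free modules form the ideal generated by $e$,
which is $f\Lambda e\Lambda f$. If $L$ is free, then $fZf=0$. The degree zero part of
$fZf$ has dimension $[G:N]-1$, so $N=G$.
\end{proof}

The next lemma is a graded noncommutative form of the lifting theorem of Auslander,
Ding and Solberg \cite{ADS}. For a similar use of lifting in commutative purity
theorems, see \cite{Cesnavicius}.

\begin{lemma}
\label{lem4.3}
Let $R'$ be a noetherian connected graded algebra, let $\Omega\in R'$ be a central
regular homogeneous element of positive degree, and put $R=R'/(\Omega)$. Let $X$ be
a finitely generated $R$-module with $\Ext^2_R(X,X)=0$. Then there is a finitely
generated $R'$-module $X'$ such that $\pd_{R'}X'=\pd_RX$ and
$\Ext^2_{R'}(X',X')=0$.
\end{lemma}

\begin{proof}
Let $(P,\delta)$ be the minimal free resolution of $X$. Lift the terms of $P$ to free
$R'$-modules $P'_i$, and lift $\delta$ to a homogeneous map $\delta_1$ on $P'$.

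Suppose that $\delta_m$ lifts $\delta$ and that $\delta_m^2=\Omega^m\tau$. Since
$\Omega$ is central and regular, $\tau$ commutes with $\delta_m$. So its reduction
$\bar\tau$ represents a class in $\Ext^2_R(X,X)=0$, and
$\bar\tau=\delta\eta+\eta\delta$ for some homogeneous $\eta$. Lift $\eta$ to $\eta'$
and put $\delta_{m+1}=\delta_m-\Omega^m\eta'$. Then $\delta_{m+1}^2$ is divisible by
$\Omega^{m+1}$.

As $\deg\Omega>0$, the maps $\delta_m$ stabilize on each $P'_i$. The limit makes $P'$
a minimal complex with $P'/\Omega P'=P$. Consider the long exact sequence for
multiplication by $\Omega$ on $P'$. With Nakayama's lemma, it shows that $P'$ resolves
$X'=H_0(P')$, that $\Omega$ is regular on $X'$, and that $X'/\Omega X'=X$. In
particular the projective dimensions agree.

Finally, $\Ext^2_{R'}(X',X')/\Omega\Ext^2_{R'}(X',X')$ embeds in
$\Ext^2_{R'}(X',X)=\Ext^2_R(X,X)=0$. The space $\Ext^2_{R'}(X',X')$ is bounded below,
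so it is zero.
\end{proof}

\begin{proposition}
\label{pro4.4}
If $B$ is a central complete intersection and $fZf$ has growth at most $n-4$, then
$N=G$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem4.2}(b) with $j=3$, we have $\Ext^2_B(L,L)=0$. Write
$B=C/(\Omega_1,\dots,\Omega_c)$, and apply Lemma~\ref{lem4.3} to
$\Omega_c,\dots,\Omega_1$ in turn. We find a $C$-module whose projective dimension
equals $\pd_BL$. Hence $\pd_BL$ is finite, and $L$ is free by
Lemma~\ref{lem1.3}(a). Now apply Lemma~\ref{lem4.2}(c).
\end{proof}

For hypersurfaces, periodicity improves the growth estimate by one. The argument is
modeled on Dao's work on Picard groups of commutative hypersurfaces \cite{Dao}.

\begin{proof}[Proof of Theorem~\ref{thm0.5}]
(b) Take $N=G_3$, and combine Lemma~\ref{lem4.1} with Proposition~\ref{pro4.4}.

(a) Take $N=G_2$, and put $m=[G:N]$. Write $B=C/(\Omega)$ and $a=\deg\Omega$. By
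Lemmas~\ref{lem4.1} and~\ref{lem4.2},
$$\Ext^1_B(L,L)=0,\qquad H_{\End_B(L)}(t)=H_{f\Lambda f}(t)=mH_L(t).$$

Let $q(t)=H_L(t)/H_B(t)$. Averaging traces over $G$ and over $N$ gives
$$mH_B(t)-H_L(t)=\frac1{|N|}\sum_{g\notin N}\Tr_A(g,t).$$
The right side has a pole of order at most $n-3$ at $t=1$. Both $H_B$ and $H_L$ have
poles of order $n$ there, because $A$ is a finite $B$-module. So the rational function
$q(t)-m$ vanishes to order at least three at $t=1$.

By Lemma~\ref{lem1.3}(b), $L$ has a free resolution of length one over $C$. We have
$\Tor_1^C(B,L)\cong L(-a)$, since $\Omega$ is central. Tensoring the resolution with
$B$ therefore gives an exact sequence
$$0\to L(-a)\to F_1\to F_0\to L\to0$$
with $F_0$ and $F_1$ free over $B$. Write $H_{F_i}(t)=\varphi_i(t)H_B(t)$. Then
$\varphi_0(t)-\varphi_1(t)=(1-t^a)q(t)$.

Apply $\Hom_B(-,L)$. Since $\Ext^1_B(L,L)=0$, we get an exact sequence
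$$0\to\End_B(L)\to\Hom_B(F_0,L)\to\Hom_B(F_1,L)\to\End_B(L)(a)\to Y\to0,$$
where $Y$ is the cokernel of the preceding map. The Hilbert series of
$\Hom_B(F_i,L)$ is $\varphi_i(t^{-1})H_L(t)$. Hence
$$H_Y(t)=(1-t^{-a})\big(q(t^{-1})-m\big)H_L(t).$$
The first two factors together vanish to order at least four at $t=1$. So $Y$ has
growth at most $n-4$.

Every map in the image of $\Hom_B(F_1,L)$ factors through a free module. By
Lemma~\ref{lem4.2}(c), $(fZf)(a)$ is a quotient of $Y$. Thus $fZf$ has growth at most
$n-4$, and Proposition~\ref{pro4.4} gives $G=N=G_2$.
\end{proof}

\section{Questions for further study}
\label{sec5}

The proof of Theorem~\ref{thm0.5} uses centrality in an essential way. For a normal
element with normalizing automorphism $\sigma$, the obstruction to lifting $L$ lies in
$\Ext^2_B(L,L^\sigma)$, and Lemma~\ref{lem4.2} does not control this group.

\begin{question}
Does Question~\ref{que0.2} have a positive answer for complete intersections of
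classical type, or of noetherian type? As a first step, can ``three'' be replaced by
``two'' in Theorem~\ref{thm0.5}(b)?
\end{question}

The algebras of Section~\ref{sec3} are not Koszul, and they have dimension at least
five.

\begin{question}
Is there a counterexample of GK type in which $A$ is Koszul, or has dimension at most
four?
\end{question}

Lastly, the generator of $G$ has reflection number four in both of our basic examples.

\begin{question}
Is there a constant $j$ such that $G=G_j$ whenever $A^G$ is a complete intersection of
GK type? By Theorem~\ref{thm0.3}, any such constant is at least four.
\end{question}

\end{document}
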